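\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont,hyperref}

\newcommand{\id}{\mathds{1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ketbra}[2]{|#1\rangle\langle #2|}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Def}{Definition}[section]
\numberwithin{equation}{section}

\title{\bfseries Joint Measurability Structures on a Qubit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The compatible subsets of a set of quantum measurements form a hypergraph, its \textit{joint measurability structure}. It is known that every such hypergraph has a quantum realization, and that every non-trivial one has a realization that violates a Bell inequality. Both constructions use unbounded dimension. We prove three results on what remains possible with a qubit. First, every finite joint measurability structure has an explicit realization by qubit POVMs, as conjectured by Andrejic and Kunjwal. Second, this requires exponentially many outcomes in general, so the conjecture is false for binary POVMs. Among equally stable realizations, our worst-case number of outcomes is optimal up to a polynomial factor. Finally, there is an absolute constant $N_0$ such that a set of qubit POVMs violates no bipartite Bell inequality if every $N_0$ of them are compatible. Hence the qualitative equivalence between incompatibility and Bell nonlocality fails on a qubit, and a question of Bene and V\'ertesi has a negative answer for all sufficiently large numbers of measurements.
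\end{abstract}

\section{Introduction}

For general quantum measurements, or POVMs, compatibility is not decided by pairs: a set can be incompatible although all its proper subsets are compatible. Chapter 5 of Kunjwal's habilitation thesis \cite{Kunjwal25} asks which patterns of compatibility fit into a qubit, and which of them can be used in a Bell experiment. We show that all of them fit into a qubit, but that some then become useless for Bell nonlocality.

We first fix our terms. All Hilbert spaces are finite-dimensional, and all sets of settings and outcomes are finite.

\begin{Def}[Compatibility]
POVMs $M_x=\{M_{a|x}\}_a$, $x\in S$, are compatible if there is a POVM $G$, with outcomes $\vec a=(a_x)_{x\in S}$, such that $M_{a|x}=\sum_{\vec a:\,a_x=a}G(\vec a)$ for all $a$ and $x$. Equivalently, they are all classical post-processings of one POVM.
\end{Def}

\begin{Def}[Joint measurability structure]
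A joint measurability structure on $V=\{1,\dots,N\}$ is a family $\mathcal J$ of subsets of $V$ that contains the singletons and is closed under taking subsets. POVMs $\{M_x\}_{x\in V}$ realize $\mathcal J$ if $\{M_x\}_{x\in S}$ is compatible exactly when $S\in\mathcal J$. The minimal sets outside $\mathcal J$ are its minimal incompatible sets. If $V$ is the only one, $\mathcal J$ is the $N$-Specker scenario.
\end{Def}

\begin{Def}[Stability]
A realization of $\mathcal J$ is $\delta$-stable if $\mathcal J$ is also realized by all POVMs, with the same outcomes, whose effects differ from the given ones by at most $\delta$ in operator norm.
\end{Def}

\begin{Def}[Bell locality]
A correlation is Bell-local if it has the form $p(a,b|x,y)=\sum_\lambda p(\lambda)p(a|x,\lambda)p(b|y,\lambda)$.
\end{Def}

\subsection{Background}

Kunjwal, Heunen and Fritz \cite{KHF14} realized every structure with binary POVMs by taking a direct sum, with one summand for each minimal incompatible set. Andrejic and Kunjwal \cite{AK20} found qubit realizations of all $N$-Specker scenarios, all cycles, and all structures on four vertices. They conjectured that a qubit suffices for every structure, and Ref.~\cite{Kunjwal25} lists this conjecture as open. Other conjectures of Ref.~\cite{AK20}, on compatibility criteria for unbiased binary qubit POVMs, have since been settled \cite{GU25,YTH26}. We know of no earlier proof or disproof of the conjecture on realizability.

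On the side of nonlocality, there are particular incompatible sets of qubit POVMs that never violate a bipartite Bell inequality \cite{BV18,HQB18}. The exact threshold for three noisy Pauli measurements was recently found by Steffinlongo and Renner \cite{SR26}. In the other direction, the $3$-Specker scenario has a Bell-violating qubit realization \cite{QVB14}. Bene and V\'ertesi \cite{BV18} gave a Bell-violating realization of every $N$-Specker scenario in dimension $N$, and asked whether dimension two is enough. Yadavalli, Andrejic and Kunjwal \cite{YAK24} extended the construction to every structure with an incompatible set, again by a direct sum. They call this a \textit{qualitative equivalence} between incompatibility and Bell nonlocality, and they also leave the qubit case open.

\subsection{Contributions}

\begin{enumerate}
\item We prove the conjecture of Ref.~\cite{AK20} (Theorem~\ref{thm:universal}). A structure with $m\geq2$ minimal incompatible sets has a stable realization by real qubit POVMs with $2m$ outcomes.

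\item We bound the price of working in small dimension (Theorem~\ref{thm:count}). The worst-case number of outcomes on a qubit is $2^{\Theta(N)}$. With binary POVMs, it is the dimension that must grow exponentially.

\item We show that $N_0$-wise compatibility of qubit POVMs implies Bell locality, for an absolute constant $N_0$ (Theorem~\ref{thm:bell}). The local models of Refs.~\cite{BV18,HQB18,SR26} concern particular measurements. Ours follows from the joint measurability structure alone, and so covers \textit{every} qubit realization of a large $N$-Specker scenario.
\end{enumerate}

The next three sections prove these results in turn. We write $L_N:=\binom{N}{\lfloor N/2\rfloor}$ throughout. By Sperner's theorem, a structure on $N$ vertices has at most $L_N$ minimal incompatible sets.

\section{All joint measurability structures are qubit-realizable}\label{sec:universal}

This section addresses the following question:

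\medskip
\textit{Can a qubit hold arbitrarily many incompatibility relations without their interfering with each other?}

\begin{Th}\label{thm:universal}
Let $N,m\geq2$, and let $\mathcal J$ be a joint measurability structure on $N$ vertices with at most $m$ minimal incompatible sets. Then $\mathcal J$ is realized by qubit POVMs with real matrix entries and $2m$ outcomes each. The realization can be chosen $\delta$-stable with $\delta=(2^{11}N^{13}m^8)^{-1}$.
\end{Th}

\subsection{The building block}

We start from the planar realization of the $n$-Specker scenario in Ref.~\cite{AK20} (see also Ref.~\cite{ULMH16}). We include a proof because we need an explicit margin. For $n\geq2$ and integer $l$, define
\begin{equation}
W_l:=\cos\tfrac{l\pi}{n}\,\sigma_3+\sin\tfrac{l\pi}{n}\,\sigma_1,\qquad
\beta_n:=\frac1{\sin\frac{\pi}{2n}},\qquad
\eta_n:=\frac1{(n-2)\sin\frac{\pi}{2n}+\sin\frac{\pi}{n}},
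\end{equation}
where $\sigma_1,\sigma_3$ are Pauli matrices. Since $\sin\phi\geq2\phi/\pi$ on $[0,\pi/2]$, we have $\eta_n\leq1$ and $\beta_n\leq n$.

\begin{Lem}\label{lem:block}
\begin{enumerate}
\item[(i)] Any $n-1$ of the POVMs $\{\frac12(\id\pm\eta_nW_l)\}$, $l=1,\dots,n$, are compatible.
\item[(ii)] Every $H\geq0$ satisfies $\sum_{l=1}^n|\Tr(HW_l)|\leq\beta_n\Tr H$.
\item[(iii)] $n\eta_n-\beta_n\geq1/n^2$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) Omit the index $l$. Since $W_{i+n}=-W_i$, the remaining POVMs are, up to relabelling outcomes, $\frac12(\id\pm A_i)$ with $A_i:=\eta_nW_{l+i}$, $1\leq i\leq n-1$. Put $C_i:=(A_i-A_{i+1})/2$ for $i\leq n-2$, and $C_{n-1}:=(A_{n-1}+A_1)/2$. Then
\[
\sum_i\|C_i\|=\eta_n\big[(n-2)\sin\tfrac{\pi}{2n}+\sin\tfrac{\pi}{n}\big]=1,
\qquad
A_x=\sum_{i\geq x}C_i-\sum_{i<x}C_i .
\]
Measure the POVM with effects $\frac12(\|C_i\|\id+sC_i)$, $s=\pm1$. Reporting $s$ if $i\geq x$, and $-s$ otherwise, reproduces $\frac12(\id\pm A_x)$.

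(ii) The Bloch vectors of the operators $\pm W_l$ form a regular $2n$-gon. The signs $a_l$ that maximize $\Tr(H\sum_la_lW_l)$ can be chosen to select $n$ consecutive vertices. Their sum has length $|\sum_{l=1}^ne^{il\pi/n}|=\beta_n$.

(iii) With $\phi=\pi/(2n)$, we have
\[
n\eta_n-\beta_n=\frac{2-2\cos\phi}{(n-2+2\cos\phi)\sin\phi}\geq\frac2n\tan\frac\phi2\geq\frac{\pi}{2n^2}.\qedhere
\]
\end{proof}

\subsection{Filters in place of a direct sum}

Following Ref.~\cite{KHF14}, we use one block for each minimal incompatible set. List these sets as $S_1,\dots,S_m$, padding the list with empty sets if necessary. If $|S_j|=n\geq2$, assign the $n$ POVMs of Lemma~\ref{lem:block} to the vertices $x\in S_j$, and call them $\{E^{(j)}_{a|x}\}_{a=\pm1}$. For $x\notin S_j$, put $E^{(j)}_{a|x}:=\id/2$.

A qubit has no room for a direct sum of the blocks. We instead squeeze each block towards its own pure state. Let
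\begin{equation}
\ket{u_j}:=\cos\tfrac{j\pi}{m}\ket0+\sin\tfrac{j\pi}{m}\ket1,\qquad
P_j:=\ketbra{u_j}{u_j},\qquad Q_j:=\id-P_j,
\end{equation}
and define
\begin{equation}\label{eq:construction}
M_{(j,a)|x}:=c\,K_jE^{(j)}_{a|x}K_j,\qquad K_j:=P_j+\epsilon Q_j,
\end{equation}
where
\begin{equation}
\epsilon:=\frac1{8N^4m^2},\qquad c:=\frac2{m(1+\epsilon^2)}.
\end{equation}
Since $\sum_jP_j=\sum_jQ_j=\frac m2\id$, we have $c\sum_jK_j^2=\id$. Hence each $M_x$ is a POVM. We call $j$ the \textit{label} of the outcome $(j,a)$.

The danger is that a joint POVM may give different labels to different vertices, and so use one block to repair the incompatibility of another. We will show that, once the filter $K_j$ is undone, such outcomes contribute almost exactly multiples of the single operator $Q_j$. Contributions of that form are too simple to help.

\subsection{Proof of Theorem \ref{thm:universal}}

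\textit{Step 1: sets in $\mathcal J$ are compatible.} A set $S\in\mathcal J$ contains no non-empty $S_j$. By Lemma~\ref{lem:block}(i), the POVMs $\{E^{(j)}_x\}_{x\in S}$ therefore have a joint POVM $G^{(j)}$ for every $j$. The effects $cK_jG^{(j)}(\vec a)K_j$, assigned to the outcomes $((j,a_x))_{x\in S}$, form a joint POVM for $\{M_x\}_{x\in S}$.

\medskip
\textit{Step 2: the other sets are incompatible, with a margin.} Put $\tau:=c\epsilon^3$, and let $M'_x$ be any POVMs whose effects are within $\tau$ of those of $M_x$. Fix $j$ with $|S_j|=n\geq2$. Suppose, for a contradiction, that $\{M'_x\}_{x\in S_j}$ has a joint POVM $G$.

We first bound the outcomes with unequal labels. For every label $l$ and vertex $x$,
\begin{equation}
\Tr\Big(Q_l\sum_aM'_{(l,a)|x}\Big)\leq c\epsilon^2+2\tau\leq2c\epsilon^2 .
\end{equation}
Take $x,x'\in S_j$ and $l\neq j$. Let $X$ be the sum of the effects of $G$ that give label $j$ to $x$ and label $l$ to $x'$. Then $X$ lies below both $\sum_aM'_{(j,a)|x}$ and $\sum_aM'_{(l,a)|x'}$, so $\Tr[X(Q_j+Q_l)]\leq4c\epsilon^2$. The smallest eigenvalue of $Q_j+Q_l$ is at least $1-\cos(\pi/m)\geq2/m^2$. Therefore
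\begin{equation}\label{eq:mixed}
\Tr X\leq2cm^2\epsilon^2 .
\end{equation}

Now undo the filter, writing $\widetilde Y:=c^{-1}K_j^{-1}YK_j^{-1}$ for any operator $Y$. Since $\|K_j^{-1}\|=1/\epsilon$,
\begin{equation}\label{eq:close}
\big\|\widetilde{M'}_{(j,a)|x}-E^{(j)}_{a|x}\big\|\leq\epsilon .
\end{equation}
Let $H(\vec a):=\widetilde G\big(((j,a_x))_{x\in S_j}\big)$ and $H:=\sum_{\vec a}H(\vec a)$. Then
\begin{equation}\label{eq:split}
\widetilde{M'}_{(j,a)|x}=\sum_{\vec a:\,a_x=a}H(\vec a)+R_{a|x},
\end{equation}
where $R_{a|x}\geq0$ collects the outcomes with unequal labels. Since $K_j^{-1}\ket{u_j}=\ket{u_j}$, summing Eq.~\eqref{eq:mixed} over $x'$ and $l$ gives
\begin{equation}
\bra{u_j}R_{a|x}\ket{u_j}\leq\xi:=2Nm^3\epsilon^2\leq1 .
\end{equation}
The other diagonal entry, $s_{a|x}:=\Tr(Q_jR_{a|x})$, is at most $1+\epsilon\leq2$. By positivity, the off-diagonal entries of $R_{a|x}$ in this basis have modulus at most $\sqrt{2\xi}$. Let $W_x$ denote the observable that block $j$ assigns to $x$. It follows that
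\begin{equation}\label{eq:rankone}
\big|\Tr(R_{a|x}W_x)-s_{a|x}\Tr(Q_jW_x)\big|\leq\xi+2\sqrt{2\xi}\leq4\sqrt\xi .
\end{equation}
Taking traces in Eq.~\eqref{eq:split} and using Eq.~\eqref{eq:close}, we also have, for every $x\in S_j$,
\begin{equation}\label{eq:budget}
s_{+|x}+s_{-|x}\leq2+4\epsilon-\Tr H .
\end{equation}

Consider the witness $\mathcal W:=\sum_{x\in S_j}\sum_{a=\pm1}a\Tr(\widetilde{M'}_{(j,a)|x}W_x)$. Eq.~\eqref{eq:close} gives $\mathcal W\geq2n\eta_n-4n\epsilon$. For an upper bound, apply Lemma~\ref{lem:block}(ii) to each $H(\vec a)$ and to $Q_j$. Eqs.~\eqref{eq:split}, \eqref{eq:rankone} and \eqref{eq:budget} then give
\begin{equation}
\mathcal W\leq\beta_n\Tr H+\beta_n(2+4\epsilon-\Tr H)+8n\sqrt\xi .
\end{equation}
Comparing the two bounds, and using $\beta_n\leq n\leq N$, we obtain
\begin{equation}
2(n\eta_n-\beta_n)\leq8N\epsilon\big(1+\sqrt{2Nm^3}\big)\leq16(Nm)^{3/2}\epsilon<\frac2{N^2}.
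\end{equation}
This contradicts Lemma~\ref{lem:block}(iii). Every set outside $\mathcal J$ contains a non-empty $S_j$, so all these sets are incompatible for $M'$. In particular, Eq.~\eqref{eq:construction} realizes $\mathcal J$.

\medskip
\textit{Step 3: stability.} Write $k=2m$ and $\omega=(j,a)$, and add a little noise:
\[
M^\circ_{\omega|x}:=\Big(1-\frac\tau2\Big)M_{\omega|x}+\frac{\tau}{2k}\id .
\]
Consider POVMs $M^\circ_{\omega|x}+Y_{\omega|x}$ with $\|Y_{\omega|x}\|\leq\tau/(2kN)$. They are within $\tau$ of $M$, so Step 2 applies to them. For $S\in\mathcal J$, let $G$ be the joint POVM from Step 1, and put
\[
G'(\vec\omega):=\Big(1-\frac\tau2\Big)G(\vec\omega)+k^{-|S|}\Big(\frac\tau2\id+k\sum_{x\in S}Y_{\omega_x|x}\Big).
\]
These operators are positive. Since $\sum_\omega Y_{\omega|x}=0$, their marginals are $M^\circ_{\omega|x}+Y_{\omega|x}$. Finally, $c\geq1/m$ gives $\tau/(2kN)\geq(2^{11}N^{13}m^8)^{-1}$. \hfill$\square$

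\section{Dimension vs.~number of outcomes}\label{sec:count}

The realizations of Ref.~\cite{KHF14} have two outcomes and large dimension. Ours have dimension two and up to $2L_N$ outcomes. This raises the question:

\medskip
\textit{Can the dimension and the number of outcomes both be kept small?}
\medskip

They cannot, because there are too many structures. For $N\geq4$ there are at least $2^{L_N}$ of them: include all sets of size below $\lfloor N/2\rfloor$, and any selection of the sets of size $\lfloor N/2\rfloor$.

\begin{Th}\label{thm:count}
Let $k,d\geq2$ and $D:=Nkd^2$.
\begin{enumerate}
\item[(i)] At most $2^{D^2(N\log_2k+3d)}$ structures on $N$ vertices are realized in dimension $d$ by POVMs with at most $k$ outcomes.
\item[(ii)] At most $(1+2/\delta)^D$ of them have a $\delta$-stable realization in dimension $d$ by $k$-outcome POVMs.
\end{enumerate}
\end{Th}

Counting geometric configurations by the cells of a polynomial is a standard method \cite{Alon95}. We use two published facts.

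\begin{itemize}
\item[(F1)] The complement of the zero set of a non-zero real polynomial of degree at most $\Delta$, in at most $D$ variables, has at most $6(2\Delta)^D$ connected components \cite{Warren68}.
\item[(F2)] Suppose a complex algebraic set is defined by $s$ equations of degree at most two, and its image under a linear map is not Zariski dense. Then a non-zero polynomial of degree at most $2^s$ vanishes on the image. This combines three results in Ref.~\cite{Heintz83}: the B\'ezout inequality, the fact that linear maps do not increase degree, and the fact that a variety of degree $\Delta$ is defined by polynomials of degree at most $\Delta$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
(i) Pad all POVMs to $k$ outcomes with zero effects. For non-empty $S\subseteq V$, let $\mathcal E_S$ be the real vector space of Hermitian tuples $(M_{a|x})_{a\leq k,\,x\in S}$ for which $T:=\sum_aM_{a|x}$ is independent of $x$. Its dimension is at most $D$. Taking marginals maps the Hermitian arrays $G(\vec a)$ onto $\mathcal E_S$, a preimage being
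\[
G(\vec a)=k^{1-|S|}\sum_{x\in S}M_{a_x|x}-(|S|-1)k^{-|S|}T .
\]
Let $\mathcal C_S$ be the convex cone of marginals of positive arrays. A tuple of POVMs is compatible exactly when it lies in $\mathcal C_S$. The cone is closed, because the marginals fix the total trace of $G$. The uniform tuple $M_{a|x}=\id/k$ has a positive definite preimage, so it is an interior point.

We first find a polynomial that vanishes on the boundary of $\mathcal C_S$. By Carath\'eodory's theorem for cones, each point of $\mathcal C_S$ has the form
\[
\Phi(v)_{a|x}=\sum_{i:\,(\vec a_i)_x=a}\ketbra{v_i}{v_i},\qquad v=(v_1,\dots,v_D)\in(\mathbb C^d)^D\cong\mathbb R^{2dD},
\]
for one of at most $k^{ND}$ lists $\vec a_1,\dots,\vec a_D$. If $\Phi(v)$ is a boundary point, the derivative $\Phi'(v)$ is not onto, since otherwise the image of $\Phi$ would contain a neighbourhood of $\Phi(v)$. In linear coordinates on $\mathcal E_S$, every boundary point $M$ therefore extends to a solution $(M,v,F)$ of
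\[
M=\Phi(v),\qquad F^{\rm T}\Phi'(v)=0,\qquad F^{\rm T}F=1 .
\]
These are at most $(2d+1)D+1$ equations of degree at most two. For every complex solution, $M$ is a critical value of the complexified polynomial map $\Phi$. By the algebraic form of Sard's theorem, these values are not Zariski dense. So (F2) gives a non-zero polynomial of degree at most $2^{(2d+1)D+1}$ that vanishes on them. Taking the real or imaginary parts of its coefficients gives a non-zero real polynomial that vanishes on the real ones.

Pull these polynomials back along the surjective restriction maps $\mathcal E_V\to\mathcal E_S$, and multiply them over all lists and all $S$. The result is a non-zero polynomial on $\mathcal E_V$ of degree at most
\[
\Delta:=2^Nk^{ND}2^{(2d+1)D+1}.
\]
On each component of the complement of its zero set, membership in each $\mathcal C_S$ is constant.

Now take a realization of $\mathcal J$ and mix it with a small amount of the uniform tuple. Its compatible subsets move into the interiors of their cones, while its incompatible subsets stay outside their closed cones. The membership pattern $\mathcal J$ thus holds on a non-empty open subset of $\mathcal E_V$, and hence on one of the components. By (F1) there are at most $6(2\Delta)^D$ realizable structures. Since $D\geq8N$,
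\[
\log_2\big[6(2\Delta)^D\big]\leq3+D(N+2)+D^2(N\log_2k+2d+1)\leq D^2(N\log_2k+3d).
\]

(ii) Realizations lie in the unit ball of the norm $\max_{a,x}\|M_{a|x}\|$ on $\mathbb R^D$. Two $\delta$-stable realizations of different structures are more than $\delta$ apart, so the balls of radius $\delta/2$ around them are disjoint. Comparing volumes gives the bound.
\end{proof}

\begin{Cor}\label{cor:cost}
\begin{enumerate}
\item[(i)] Some structure on $23$ vertices has no realization by binary qubit POVMs.
\item[(ii)] The least number of outcomes with which a qubit realizes all structures on $N$ vertices is $\Omega(2^{N/2}N^{-9/4})$ and at most $2L_N$.
\item[(iii)] If the realizations must be $\delta$-stable with $\delta=(2^{11}N^{13}L_N^8)^{-1}$, this number is $\Omega(L_N/N^2)$ and still at most $2L_N$.
\item[(iv)] Realizing all structures on $N$ vertices by binary POVMs requires dimension $\Omega(2^{N/5}N^{-1/2})$.
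\end{enumerate}
\end{Cor}

\begin{proof}
For $k=d=2$ and $N=23$, the exponent in Theorem~\ref{thm:count}(i) is $981\,824$, whereas $L_{23}=1\,352\,078$. The lower bounds in (ii), (iii) and (iv) follow from $L_N=\Theta(2^N/\sqrt N)$ and the respective inequalities
\[
16N^2k^2(N\log_2k+6)\geq L_N,\quad 4Nk\log_2(1+2/\delta)\geq L_N,\quad 4N^2d^4(N+3d)\geq L_N .
\]
The upper bounds are Theorem~\ref{thm:universal} with $m=L_N$.
\end{proof}

\section{Qubit incompatibility vs.~Bell nonlocality}\label{sec:bell}

In view of Theorem~\ref{thm:universal}, one might expect the result of Ref.~\cite{YAK24} to fit into a qubit as well:

\medskip
\textit{Does every structure with an incompatible set have a qubit realization that violates a bipartite Bell inequality?}
\medskip

The answer is no, however many outcomes are allowed. Recall that a state has Schmidt number at most two if it is a mixture of pure states of Schmidt rank at most two. This includes every state in which either party holds a qubit.

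\begin{Th}\label{thm:bell}
There is an absolute constant $N_0<10^{42}$ with the following property. Suppose that every subset of at most $N_0$ of Alice's POVMs is compatible. Then, for every shared state $\rho$ of Schmidt number at most two and all POVMs $\{B_{b|y}\}$ of Bob, the correlation $p(a,b|x,y)=\Tr[\rho\,(M_{a|x}\otimes B_{b|y})]$ is Bell-local.
\end{Th}

\begin{Cor}
For $N>N_0$, no qubit realization of the $N$-Specker scenario violates a bipartite Bell inequality. A realization in any dimension can do so only with a state of Schmidt number at least three.
\end{Cor}

The constant does not depend on the number of settings or outcomes of either party. We have not tried to make it small.

The proof has two parts. Each of Alice's settings steers Bob's qubit into an ensemble, which we refine into pure states. Helly's theorem lets us choose these refinements so that a bounded number of averages agree across all settings. We then show that a bounded number of well-chosen averages is enough for an \textit{exact} local model. Helly's theorem was recently applied to Bell locality by Zambrini Cruzeiro and Gisin \cite{ZG26} for a different purpose, namely to bound the number of settings one party needs in terms of the other party's scenario (see also Ref.~\cite{SR26}).

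\subsection{Matching averages}

Helly's theorem states that finitely many convex sets in $\mathbb R^D$ have a common point if every $D+1$ or fewer of them do. We need to apply it twice, with the second set of averages chosen after the first is known.

\begin{Lem}\label{lem:helly}
Let $\{\mathcal R_x\}$ be finitely many convex sets in a real vector space, every $(D_1+1)(D_2+1)$ or fewer of which intersect. Let $F$ be a linear map to $\mathbb R^{D_1}$, and for each $z\in\mathbb R^{D_1}$ let $F_z$ be a linear map to $\mathbb R^{D_2}$. Then there are points $\mu_x\in\mathcal R_x$ such that $z=F(\mu_x)$ and $F_z(\mu_x)$ are both independent of $x$.
\end{Lem}

\begin{proof}
Consider the convex sets $F(\bigcap_{x\in S}\mathcal R_x)$ for $1\leq|S|\leq D_2+1$. Every $D_1+1$ of them intersect, so they all contain some point $z$. Every $D_2+1$ of the convex sets $F_z(\mathcal R_x\cap F^{-1}(z))$ then intersect, so these also have a common point.
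\end{proof}

\subsection{A local model for nearby pure states}

Fix $\theta:=10^{-7}$, and write $\ket{\psi_t}:=\ket0+t\ket1$ for complex $t$ in the disc $|t|\leq\theta$. Consider finitely many probability distributions $\nu_x$ of finite support on this disc, with expectations $\E_x$. We call a function of $t$ \textit{matched} if its expectation is independent of $x$, and we then denote the expectation by a bar. We call a subset $T$ of the disc matched if the four real functions $1_T$, $1_T\operatorname{Re}t$, $1_T\operatorname{Im}t$ and $1_T|t|^2$ are matched.

\begin{Lem}\label{lem:cap}
For each $r\in[0,\theta]$ there is a list of at most $3\cdot10^8$ real functions on the disc with the following property. Suppose that $\E_xt=0$ and $\E_x|t|^2=r^2$ for all $x$, and that the listed functions are matched. Let $\{B_{b|y}\}$ be qubit POVMs, each with at most four effects, all of rank one. Then there are weights $p_x(t,\lambda)\geq0$ and probability distributions $p(b|y,\lambda)$ such that $\sum_tp_x(t,\lambda)$ is independent of $x$ and
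\begin{equation}\label{eq:capmodel}
\nu_x(t)\bra{\psi_t}B_{b|y}\ket{\psi_t}=\sum_\lambda p_x(t,\lambda)\,p(b|y,\lambda).
\end{equation}
\end{Lem}

If $r=0$, every $\nu_x$ is concentrated at $t=0$, and a single value of $\lambda$ suffices. We assume $r>0$ and prove the lemma in the rest of this subsection.

\subsubsection*{Balanced decompositions}

For each $y$, let the \textit{default outcome} $b_y$ be one that maximizes $\bra0B_{b|y}\ket0$. Let $I$ be the set of all other pairs $i=(b,y)$. For a non-negative vector $g\in\mathbb R^I$, put
\[
\|g\|:=\max_y\sum_{b\neq b_y}g(b,y).
\]
Inequalities between vectors are meant entrywise. Define
\[
q_t(i):=\bra{\psi_t}B_i\ket{\psi_t},\qquad e(i):=\bra1B_i\ket1,\qquad f(i):=\bra0B_i\ket0 .
\]
We have $\|e\|\leq1$. Since there are at most four outcomes, the choice of $b_y$ gives $\|f\|\leq3/4$. Since $B_i$ has rank one, there is a point $z_i\in\mathbb C\cup\{\infty\}$ such that
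\begin{equation}\label{eq:q}
q_t(i)=e(i)|t-z_i|^2\quad(z_i\neq\infty),\qquad q_t(i)=f(i)|1-t/z_i|^2\quad(z_i\neq0).
\end{equation}

A \textit{balanced decomposition} of a function $t\mapsto v_t\in\mathbb R^I$ is a finite sum
\begin{equation}
v_t=\sum_\lambda\kappa_x(t,\lambda)\,g_\lambda\qquad\text{for all }x\text{ and }t,
\end{equation}
in which the vectors $g_\lambda\geq0$ are fixed, $\kappa_x(t,\lambda)\geq0$, and $\E_x\kappa_x(t,\lambda)$ is independent of $x$. Its \textit{cost} is $\sup_{x,t}\sum_\lambda\kappa_x(t,\lambda)\|g_\lambda\|$. Balanced decompositions can be added, and the cost is subadditive.

It suffices to find a balanced decomposition of $q_t$ with cost at most $1$. To see this, discard any zero vectors $g_\lambda$ and set
\[
p_x(t,\lambda):=\nu_x(t)\kappa_x(t,\lambda)\|g_\lambda\|,\qquad p(b|y,\lambda):=\frac{g_\lambda(b,y)}{\|g_\lambda\|}\quad(b\neq b_y),
\]
with the remaining probability placed on $b_y$. Add one more value $\lambda_0$, for which Bob always answers $b_y$, with weight
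\[
p_x(t,\lambda_0):=\nu_x(t)\Big(1+|t|^2-\sum_{\lambda\neq\lambda_0}\kappa_x(t,\lambda)\|g_\lambda\|\Big)\geq0 .
\]
All the sums $\sum_tp_x(t,\lambda)$ are independent of $x$. Eq.~\eqref{eq:capmodel} holds for $b\neq b_y$ by construction. It also holds for $b_y$, because both sides sum over $b$ to $\nu_x(t)(1+|t|^2)$.

We will split $q_t$ into pieces $q^{T,Z}_t(i):=1_T(t)1_Z(i)q_t(i)$, where $T$ is a set of states and $Z\subseteq I$. As in the fast multipole method \cite{GR87}, we use a short expansion when $T$ is well separated from the points $z_i$, $i\in Z$, and we treat the other pieces separately.

\subsubsection*{First tool: a positive expansion}

Let $\alpha,\beta\in\mathbb C$ satisfy $|\alpha|\geq6|\beta|$, and let $\zeta=\zeta_1+i\zeta_2$ with $|\zeta|\leq1$. Write $2\operatorname{Re}(\alpha^*\beta\zeta)=s_1\zeta_1+s_2\zeta_2$, so that $|s_1|+|s_2|\leq3|\alpha||\beta|$. With $(s)_+:=\max(s,0)$, we have
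\begin{align}
|\alpha+\beta\zeta|^2
&=\big(|\alpha|^2-|s_1|-|s_2|\big)+\sum_{j=1,2}\sum_\pm2(\pm s_j)_+\frac{1\pm\zeta_j}2+|\beta|^2|\zeta|^2\nonumber\\
&=:c_0+\sum_{n=1}^5c_n\gamma_n(\zeta).\label{eq:expansion}
\end{align}
The five functions $\gamma_n$, namely $(1\pm\zeta_j)/2$ and $|\zeta|^2$, take values in $[0,1]$. The coefficients depend only on $\alpha$ and $\beta$, are non-negative, and satisfy
\begin{equation}\label{eq:coeffs}
\tfrac12|\alpha|^2\leq c_0\leq|\alpha|^2,\qquad
\sum_{n=0}^5c_n\leq|\alpha|^2+3|\alpha||\beta|+|\beta|^2\leq2|\alpha|^2 .
\end{equation}
In our applications $\alpha$ and $\beta$ depend only on $t\in T$, while $\zeta$ depends only on $i\in Z$. We extend the coefficients $c_n(t)$ by zero outside $T$. Eq.~\eqref{eq:expansion} gives a balanced decomposition as soon as these six functions are matched.

\subsubsection*{Second tool: absorbing the mismatch}

For the other pieces we use the Kochen--Specker model of a qubit \cite{KS67}. It states that, for pure states with Bloch vectors $\vec n$ and $\vec m$,
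\begin{equation}\label{eq:KS}
\frac{1+\vec n\cdot\vec m}2=4\int(\vec n\cdot\vec u)_+\,1[\vec m\cdot\vec u>0]\,d\vec u,
\end{equation}
where $d\vec u$ is the uniform probability measure on the sphere. Its density is bounded, a fact that also underlies the detection-loophole model of Ref.~\cite{GG99}. We use the bound to top up the distribution of $\vec u$ to one that is independent of $x$. The surplus is then absorbed by a term $c(t)g$ taken from the first tool.

\begin{Lem}\label{lem:absorb}
Let $T$ be matched, let $z_i\neq\infty$ for $i\in Z$, and let $z_*\in\mathbb C$ and $h>0$. Put
\begin{equation}
K(t):=4\cdot1_T(t)\Big(1+\frac{|t-z_*|^2}{h^2}\Big),\qquad
w(i):=1_Z(i)\,e(i)\big(h^2+|z_i-z_*|^2\big).
\end{equation}
Suppose that $c(t)\geq0$ is matched, that $\bar c>0$, and that the vector $g$ satisfies $\bar Kw\leq\bar c\,g$. Then $q^{T,Z}_t+c(t)g$ has a balanced decomposition of cost at most $(\sup K)\|w\|+2(\sup c)\|g\|$.
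\end{Lem}

\begin{proof}
The number $t-z_i$ is the inner product of the vectors $(-(z_i-z_*)^*,h)$ and $(1,(t-z_*)/h)$ in $\mathbb C^2$. Let $\vec m_i$ and $\vec n_t$ be the Bloch vectors of their normalizations. By Eqs.~\eqref{eq:q} and \eqref{eq:KS}, for $i\in Z$,
\[
q^{T,Z}_t(i)=K(t)\,w(i)\int(\vec n_t\cdot\vec u)_+\,1[\vec m_i\cdot\vec u>0]\,d\vec u .
\]
The indicator functions cut the sphere into finitely many cells $U$, of measures $\pi_U$. Integrating over each cell, we get
\[
q^{T,Z}_t=\sum_U\kappa(t,U)g_U,\qquad0\leq\kappa(t,U)\leq\pi_UK(t),\qquad0\leq g_U\leq w .
\]
Put $\ell_x(U):=\pi_U\bar K-\E_x\kappa(t,U)\geq0$, so that $\sum_U\ell_x(U)\leq\bar K$. The vector
\[
J:=\sum_U\ell_x(U)g_U=\bar K\sum_U\pi_Ug_U-\E_xq^{T,Z}_t
\]
is independent of $x$, because $T$ is matched. It also satisfies $0\leq J\leq\bar Kw\leq\bar c\,g$. Hence
\[
q^{T,Z}_t+c(t)g=\sum_U\Big(\kappa(t,U)+\frac{c(t)}{\bar c}\ell_x(U)\Big)g_U+c(t)\Big(g-\frac J{\bar c}\Big)
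\]
has non-negative coefficients and fixed non-negative vectors. The coefficients have expectations $\pi_U\bar K$ and $\bar c$, so the decomposition is balanced. Its three terms cost at most $K(t)\|w\|$, $c(t)\bar K\|w\|/\bar c\leq c(t)\|g\|$, and $c(t)\|g\|$.
\end{proof}

\subsubsection*{Proof of Lemma \ref{lem:cap}}

Define three radii in geometric progression,
\[
r_0:=50r,\qquad r_1:=\sqrt{r_0r_2},\qquad r_2:=50\theta .
\]
We partition $I$ according to $|z_i|$. The list of the lemma consists of all the coefficient functions $c_n$ used below, together with the four functions of each set $T$ to which we apply Lemma~\ref{lem:absorb}. These functions depend only on $r$.

\medskip
\textit{(a) The exterior, $Z=\{i:|z_i|>r_2\}$.} Use the second form in Eq.~\eqref{eq:q}. Expand it, for all $t$, with $\alpha=1$, $\beta=-t/r_2$ and $\zeta=r_2/z_i$. Since $|\beta|\leq1/50$, Eq.~\eqref{eq:coeffs} bounds the cost by
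\[
\Big(1+\frac3{50}+\frac1{2500}\Big)\|f\|\leq\frac45 .
\]

\textit{(b) The annuli, $Z=\{i:r_j<|z_i|\leq r_{j+1}\}$ for $j=0,1$.} Put $g:=1_Zf$. Since $f(i)=e(i)|z_i|^2$, we have $\|g\|\leq r_2^2$. For $|t|\leq r_0/6$, expand the second form in Eq.~\eqref{eq:q} with $\alpha=1$, $\beta=-t/r_0$ and $\zeta=r_0/z_i$. The terms with $n\geq1$ cost at most $2r_2^2$. We keep the term $c_0(t)g$ in reserve. By Markov's inequality,
\[
\bar c_0\geq\frac12\Big(1-\frac{36r^2}{r_0^2}\Big)\geq\frac14 .
\]
The remaining states form the two sets
\[
T_0:=\{t:r_0/6<|t|\leq r_1\},\qquad T_1:=\{t:r_1<|t|\leq r_2\}.
\]
To $T_l$ we apply Lemma~\ref{lem:absorb} with $z_*=0$, $h=r_{j+l}$ and $c=c_0/2$. The geometric progression gives $h/r_j=r_l/r_0\geq1$ and $r_{l+1}r_{j+1}/h=r_2$. Using Markov's inequality and $h\geq r_l$, we find
\[
\bar K\leq4\Big(\frac{36r^2}{r_l^2}+\frac{r^2}{h^2}\Big)\leq\frac{148r^2}{r_l^2},\qquad
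w\leq\Big(1+\frac{h^2}{r_j^2}\Big)g\leq\frac{2r_l^2}{r_0^2}\,g .
\]
Thus $\bar Kw\leq\frac{296}{2500}g\leq\frac18g\leq\bar c\,g$, as the lemma requires. Moreover,
\[
(\sup K)\|w\|\leq4\Big(1+\frac{r_{l+1}^2}{h^2}\Big)(h^2+r_{j+1}^2)=4\big(h^2+r_{j+1}^2+r_{l+1}^2+r_2^2\big)\leq16r_2^2 .
\]
Each of the two applications therefore costs at most $17r_2^2$, and together they use up exactly the reserved term $c_0(t)g$. Each annulus costs at most $36r_2^2$ in total.

\medskip
\textit{(c) The core, $|z_i|\leq r_0$.} Put $h:=r/50$. Choose a maximal set of points $z_*$ in the disc of radius $r_0$ with mutual distances greater than $h$. Comparing areas, there are at most $(2r_0/h+1)^2=5001^2$ of them. Assign each $i$ in the core to one point $z_*$ with $|z_i-z_*|\leq h$.

Let $Z$ be the set assigned to a given $z_*$, and put $g:=1_Ze$, so that $\|g\|\leq1$. For $|t-z_*|\geq6h$, expand the first form in Eq.~\eqref{eq:q} with $\alpha=t-z_*$, $\beta=-h$ and $\zeta=(z_i-z_*)/h$. Here $|\alpha|\leq51\theta$, so the terms with $n\geq1$ cost at most $2(51\theta)^2$. Since $\E_x|t-z_*|^2=r^2+|z_*|^2$, we have
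\[
\bar c_0\geq\tfrac12(r^2-36h^2)=1232h^2 .
\]
Apply Lemma~\ref{lem:absorb} to $T:=\{t:|t-z_*|<6h\}$, with these $z_*$ and $h$ and with $c=c_0$. Its hypothesis holds because $K\leq148$ and $w\leq2h^2g$. The total cost for $Z$ is at most $296h^2+4(51\theta)^2\leq5r_2^2$.

\medskip
Adding (a), (b) and (c) gives a balanced decomposition of $q_t$ with cost at most
\[
\frac45+(72+5\cdot5001^2)(50\theta)^2<1 .
\]
The list has at most $6+6+8+10\cdot5001^2<3\cdot10^8$ functions. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:bell}}

\textit{Step 1: reductions.} The Bell-local correlations form a convex set that is closed under coarse graining of outcomes. We may therefore take $\rho$ pure, of Schmidt rank at most two. Compressing Bob's POVMs to a two-dimensional subspace that supports his reduced state, we may assume that he holds a qubit. We refine his effects to rank one.

Suppose that one of his POVMs has more than four non-zero effects. They satisfy a real linear relation $\sum_bs_bB_b=0$, necessarily with coefficients of both signs. The POVM is then a mixture of the two POVMs $\{(1+\gamma s_b)B_b\}$ with the extreme admissible values of $\gamma$, and each of these has fewer non-zero effects. By convexity again, we may assume that each of Bob's POVMs has at most four effects, all of rank one.

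\medskip
\textit{Step 2: ensembles.} Let $\sigma_{a|x}:=\Tr_A[\rho(M_{a|x}\otimes\id)]$. An \textit{ensemble} is a non-negative function $\mu$ of finite support on the rank-one projectors $\psi$ of Bob's qubit. Let $\mathcal R_x$ be the convex set of sums $\mu=\sum_a\mu^a$ of ensembles that satisfy
\[
\sum_\psi\mu^a(\psi)\,\psi=\sigma_{a|x}\qquad\text{for all }a.
\]
If $\{M_x\}_{x\in S}$ has a joint POVM $G$, the spectral decompositions of the operators $\Tr_A[\rho(G(\vec a)\otimes\id)]$ give a point of $\bigcap_{x\in S}\mathcal R_x$. This is the usual link between compatibility and steering \cite{QVB14,UMG14}. So every $N_0$ or fewer of the sets $\mathcal R_x$ intersect.

\medskip
\textit{Step 3: the averages to be matched.} Partition the Bloch sphere into regions $C$, each contained in a cap of angular radius $\theta/2$. A maximal $\theta/2$-separated set shows that $1/\sin^2(\theta/8)<10^{16}$ regions suffice. Let $F(\mu)$ be the list of operators $\rho_C:=\sum_{\psi\in C}\mu(\psi)\psi$. We can thus take $D_1=4\cdot10^{16}$.

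Fix a value $z=(\rho_C)_C$ attained by an ensemble, and a region with $\rho_C\neq0$. Write
\[
\rho_C=p_C\big(\ketbra00+r_C^2\ketbra11\big)
\]
in its eigenbasis, with the larger eigenvalue first. The Bloch vector of $\ket0$ is a positive combination of Bloch vectors from $C$, so it lies in the same cap. Every $\psi\in C$ is therefore within Bloch angle $\theta$ of $\ket0$, and
\[
\psi=\frac{\ketbra{\psi_t}{\psi_t}}{1+|t|^2}\qquad\text{with}\qquad|t|\leq\tan\frac\theta2\leq\theta .
\]
For any ensemble $\mu$ with $F(\mu)=z$, the weights
\[
\nu^C(t):=\frac{\mu(\psi)}{p_C(1+|t|^2)}
\]
satisfy $\sum_t\nu^C(t)\ketbra{\psi_t}{\psi_t}=\rho_C/p_C$. They thus form a probability distribution with $\E t=0$ and $\E|t|^2=r_C^2\leq\theta^2$.

Let $F_z(\mu)$ collect, over all these regions, the sums $\sum_t\nu^C(t)\varphi(t)$ for the functions $\varphi$ in the list of Lemma~\ref{lem:cap} with $r=r_C$. For fixed $z$ this is linear in $\mu$, and we can take $D_2=3\cdot10^{24}$. For values $z$ not attained by an ensemble, put $F_z=0$. We now set
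\[
N_0:=(D_1+1)(D_2+1)<10^{42}.
\]
Lemma~\ref{lem:helly} gives ensembles $\mu_x=\sum_a\mu_x^a\in\mathcal R_x$ with common operators $\rho_C$. Their distributions $\nu^C_x$ meet the hypotheses of Lemma~\ref{lem:cap} in every region with $\rho_C\neq0$, and the other regions carry no weight.

\medskip
\textit{Step 4: the local model.} Let $p^C_x(t,\lambda)$ and $p^C(b|y,\lambda)$ be given by Lemma~\ref{lem:cap}. The hidden variable is the pair $(C,\lambda)$, with weight $p_C\sum_tp^C_x(t,\lambda)$. This weight is independent of $x$, and by Eq.~\eqref{eq:capmodel} the weights sum to $\sum_C\Tr\rho_C=1$.

Bob answers according to $p^C(b|y,\lambda)$. Alice samples $t$, and hence $\psi\in C$, with probability proportional to $p^C_x(t,\lambda)$. She then answers $a$ with probability $\mu^a_x(\psi)/\mu_x(\psi)$. By Eq.~\eqref{eq:capmodel}, the outcomes $(a,b)$ occur with probability
\[
\sum_\psi\mu_x^a(\psi)\Tr(\psi B_{b|y})=\Tr(\sigma_{a|x}B_{b|y})=p(a,b|x,y).
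\]
The correlation is therefore Bell-local. \hfill$\square$

\section{Conclusion}

A joint measurability structure on its own places no constraint on the dimension of a quantum system beyond that of a qubit. It does so once we also bound the number of outcomes, or ask for a bipartite Bell violation. Theorem~\ref{thm:bell} can be read as a weak form of Specker's principle for qubits: if all subsets of a fixed size are compatible, then the whole set yields only Bell-local correlations. The restriction to two parties matters, since every incompatible set of qubit measurements leads to multipartite nonlocality \cite{PGQ24}.

Three questions remain open. The first is the least valid $N_0$. It is at least $3$, by Ref.~\cite{QVB14}, and our upper bound is very large, so the question of Ref.~\cite{BV18} is still unsettled for small $N\geq4$. The second is the exact exponent in Corollary~\ref{cor:cost}(ii), where no stability is required. The third is whether some fixed dimension above two admits Bell-violating realizations of all $N$-Specker scenarios. Our proof uses the Kochen--Specker model, which is specific to a qubit, and exact classical simulation is known to behave differently from dimension four onwards \cite{GSV26}.

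\end{document}
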